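\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\m}{^{-1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cd}{cd}
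\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bis}{Bis}

\begin{document}

\title[The Stallings--Swan theorem for ample groupoids]{Split extensions, partial actions of free groups and the Stallings--Swan theorem for ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A22, 20J05; Secondary 20M18, 20E08, 16S35.}
\keywords{Twisted partial action, split extension, Boolean inverse monoid, ample groupoid, cohomological dimension}

\begin{abstract}
We prove that an ample groupoid with paracompact unit space has cohomological dimension at most one if and only if it is the groupoid of a semi-saturated partial action of a free group. The groupoid is not assumed to be Hausdorff, second countable or compactly generated. For $\sigma$-compact Hausdorff groupoids we also prove the analogue of Dunwoody's theorem over any commutative ring. As a consequence, we determine the Boolean inverse monoids all of whose Boolean extensions split, and the unital partial group actions on Boolean algebras over which every twisting is trivial.
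\end{abstract}

\maketitle

\section*{Introduction}

The twisted partial actions of R.~Exel \cite{E0} (see also \cite{DES}) led M.~Dokuchaev and M.~Khrypchenko to a cohomology theory of partial group actions \cite{DK1} and to the corresponding theory of extensions. In \cite{DK2} they showed that the admissible extensions of a semilattice of groups by a group are the crossed products by twisted partial actions, and they related them to H.~Lausch's extensions of inverse semigroups \cite{Lausch}. For commutative kernels these extensions are classified by the second partial cohomology group \cite{DK3}. When the idempotents form a Boolean algebra, the theory has a geometric form. A partial action then gives rise to an ample groupoid, and extensions of Boolean inverse semigroups amount to extensions of ample groupoids \cite{St-twists,BCPS}.

Once extensions are classified, one wants to know when all of them split. For groups the answer is the theorem of J.~Stallings \cite{Stallings} and R.~Swan \cite{Swan}: a group of cohomological dimension at most one is free. M.~Dunwoody \cite{Dunwoody} extended it to arbitrary coefficient rings. In the partial setting there are descriptions of dimension zero and sufficient conditions for dimension one. N.~Gilbert \cite{Gilbert} found a class of inverse semigroups of cohomological dimension one in the sense of Lausch. Recently B.~Steinberg proved that the ample groupoids of homological dimension zero are the AF groupoids \cite{St-AF}, and that a semi-saturated partial action of a free group on a compact totally disconnected space has a groupoid of cohomological dimension at most one \cite{St-free}. The latter class contains the groupoids of Cantor minimal systems, of finite graphs and of local homeomorphisms of the Cantor set.

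Our main result, Theorem~\ref{thrm-main}, is the converse.
\begin{quote}
{\it An ample groupoid with paracompact unit space $X$ has cohomological dimension at most one if and only if it is isomorphic to the groupoid $F\ltimes X$ of a semi-saturated partial action, with clopen domains, of a free group $F$.}
\end{quote}
There is no countability assumption, and the Hausdorff property is part of the conclusion. If $X$ is a point, this is the Stallings--Swan theorem. The counterpart of Dunwoody's theorem, which allows torsion, is Theorem~\ref{thrm-Dunwoody}.

This answers the splitting question in the Boolean setting. Theorem~\ref{thrm-split} describes the Boolean inverse monoids all of whose Boolean extensions split, and Theorem~\ref{thrm-twist} describes the unital partial actions on Boolean algebras which admit no non-trivial twisting. Lausch's cohomological dimension, which involves non-Boolean modules as well, is a different invariant and is not considered here. Other consequences are a finite index theorem, a restriction on the groupoid models of Leavitt path algebras, and a homological characterization of Cantor minimal systems (Corollaries~\ref{cor-index}, \ref{cor-hered} and~\ref{cor-Cantor}).

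The closest earlier result in this direction is due to H.~Ishikura \cite{Ishikura}: a Borel graph of bounded degree and of cohomological dimension at most one is Lipschitz equivalent to a Borel forest. In our language, his hypothesis concerns the coarse groupoid of the graph, which is principal and compactly generated. Walls and structure trees were applied to Borel and measured equivalence relations also in \cite{CPTT,Pichot}, and the finite index problem for treeability is treated in \cite{CTT}. Two further difficulties arise for general ample groupoids. First, a construction is continuous only if each of its decisions depends on a finite part of a fibre. Secondly, Swan's reduction to finitely generated subgroups is not available, because a compactly generated open subgroupoid can have larger cohomological dimension than the whole groupoid (Remark~\ref{rem-open}).

Sections~\ref{sec-prelim} and~\ref{sec-bases} contain the preliminaries and the reduction to the Hausdorff case. In Section~\ref{sec-walls} we turn a system of walls on a groupoid into a continuous length function of tree type. The tools come from group theory: Sageev's cube complex \cite{Sageev}, the nestedness of irreducible cuts \cite{Bergman,DD,Dicks}, and the counting of crossings \cite{Kron}. We arrange them so that every step is local. In Section~\ref{sec-lengths} a proper length function of this type is converted into a free basis. In Section~\ref{sec-core} we use the cohomological hypothesis to produce walls, and thereby obtain subgroupoids which can replace the finitely generated free factors of the classical proof. The main theorems are proved in Section~\ref{sec-main} and applied to extensions in Section~\ref{sec-ext}.

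\section{Ample groupoids and their modules}\label{sec-prelim}

A topological groupoid $\cG$ is {\it ample}, if its unit space $X$ is locally compact, Hausdorff and totally disconnected, and the range and source maps $r,s:\cG\to X$ are local homeomorphisms. {\it We always assume that $X$ is paracompact}, that is, a disjoint union of compact open sets. This holds when $X$ is compact or second countable. By a {\it bisection} we mean a compact open subset of $\cG$ on which $r$ and $s$ are injective. {\it Subgroupoids} are assumed to be open and to contain $X$. We call $\cG$ {\it torsion-free}, if so are its isotropy groups.

The {\it fibre} over $x\in X$ is $\cG^x=r\m(x)$. The groupoid acts on its fibres by left translations, and {\it invariant} always refers to this action. Given $K\subseteq\cG$, we say that $(u,v)$ is a {\it $K$-pair}, if $v\in uK$, i.\,e. $u$ and $v$ lie in one fibre and $u\m v\in K$. If $K$ is compact, then the cardinalities of the sets $uK$ are finite and bounded. If $\cH$ is a subgroupoid, then the $\cH$-pairs partition each fibre into {\it $\cH$-classes}.

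Throughout, $R$ is a non-zero commutative unital ring. A {\it $\cG$-module} is a sheaf of $R$-modules on $X$ with a continuous action of $\cG$. By \cite{St-sheaves} this is the same as a unitary module over the Steinberg algebra $R\cG$. The {\it cohomological dimension} $\cd_R\cG$ is the projective dimension of the constant sheaf $R$. For $R=\Z$ this is the definition used in \cite{St-free}.

For an open $U\subseteq X$ let $R[\cG U]$ be the module whose stalk at $x$ is free on $\{u\in\cG^x\mid s(u)\in U\}$. Homomorphisms $R[\cG U]\to M$ correspond to sections of $M$ over $U$. If $U$ is compact, then each open cover of $U$ is refined by a finite clopen partition, so $R[\cG U]$ is projective. Hence $R[\cG]=R[\cG X]$ is projective. Denoting by $I$ the kernel of the augmentation $R[\cG]\to R$, we see that
\[
 \cd_R\cG\le 1\iff I\text{ is projective}.
\]

Let $\bB$ be an indexed family of bisections and $\gen\bB$ the subgroupoid generated by it. We denote by $\Gamma(\bB)$ the graph on a fibre $\cG^x$ which has an edge $u\to uB$, labelled by $B$, whenever $B\in\bB$ and $s(u)\in r(B)$. Paths may traverse edges in both directions. The components of $\Gamma(\bB)$ are the $\gen\bB$-classes. The $1$-chains of these graphs form the projective module
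\[
 P(\bB)=\bigoplus_{B\in\bB}R[\cG\,r(B)],
\]
and we have the boundary map $\partial:P(\bB)\to I$. Its image is $I_{\gen\bB}$, where $I_\cH$ denotes the submodule spanned by the differences $v-u$ over all $\cH$-pairs $(u,v)$. Thus, for any family $\bE$ generating $\cG$, the module $I$ is projective exactly when $\partial:P(\bE)\to I$ has a right inverse $\sigma$. We call such a $\sigma$ a {\it splitting}, and write $\sigma(u,v)$ for $\sigma(v-u)$ and $\sigma(g)$ for $\sigma(r(g),g)$. A subgroupoid $\cH$ is {\it complemented}, if $I_\cH$ is a direct summand of $I$.

Each $u\in\cG^x$ extends to a continuous section $y\mapsto u_y\in\cG^y$ near $x$, whose germ is unique. A property, or a function, of finitely many points $u,v,\dots$ of a fibre $\cG^x$ is called {\it local}, if its value at $u_y,v_y,\dots$ does not depend on $y$ near $x$.

\begin{rem}\label{rem-local}
Let $\cG$ be Hausdorff. Then equality of points is local. Moreover, whatever is defined from local data by logical operations, and by quantifying or summing over sets $uK$ with $K$ compact open, is local.
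\end{rem}
\noindent Indeed, distinct points have disjoint neighbourhoods. The set $K$ is a finite disjoint union of bisections, whose ranges are clopen, so $u_yK=\{v_y\mid v\in uK\}$ for $y$ near $x$.

\section{Bases and semi-saturated partial actions}\label{sec-bases}

A partial action of a group $G$ on $X$ by homeomorphisms $\alpha_g:X_{g\m}\to X_g$ between clopen sets has the Hausdorff ample groupoid
\[
 G\ltimes X=\{(g,x)\mid x\in X_{g\m}\},\qquad (g,\alpha_h(x))(h,x)=(gh,x).
\]
A partial action of a free group $F$ with a fixed basis is {\it semi-saturated}, if $\alpha_{gh}=\alpha_g\circ\alpha_h$ whenever there is no cancellation in $gh$. Any choice of partial homeomorphisms for the basis elements extends uniquely to a semi-saturated partial action \cite[Proposition 4.10]{E-book}.

\begin{defn}
A family $\bB$ of bisections is {\it independent}, if $\Gamma(\bB)$ is a forest on every fibre, or, equivalently, if $\partial:P(\bB)\to I$ is injective. It is then called a {\it basis} of $\gen\bB$. A groupoid which has a basis is called {\it free}.
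\end{defn}

\begin{lem}\label{lem-free}
The groupoid $\cG$ is free if and only if $\cG\cong F\ltimes X$ for a semi-saturated partial action, with clopen domains, of a free group $F$. In this case $\cd_R\cG\le1$.
\end{lem}
\begin{proof}
Let $\bB$ be any family of bisections. The homeomorphisms $s(B)\to r(B)$ define a semi-saturated partial action of the free group $F$ on $\bB$. Send $(g,x)$ to the element with source $x$ in the product of bisections spelled by the reduced word $g$. This is a homomorphism
\begin{align}\label{eq-eval}
 F\ltimes X\to\cG,
\end{align}
which is a local homeomorphism. The elements of $F\ltimes X$ with range $x$ correspond to the reduced paths of $\Gamma(\bB)$ starting at $x$, and \eqref{eq-eval} sends a path to its end. So \eqref{eq-eval} is an isomorphism precisely when $\bB$ is a basis of $\cG$.

Conversely, in $F\ltimes X$ the sets $\{a\}\times X_{a\m}$, where $a$ runs over the basis of $F$, define trees on the fibres for the same reason. Cutting these sets into compact open pieces does not change the trees. Finally, if $\bB$ is a basis of $\cG$, then $I\cong P(\bB)$ is projective.
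\end{proof}

For compact $X$ the last assertion is \cite[Theorem A]{St-free}. We shall use two classical facts on a group $H$. If $\cd_\Z H\le1$, then $H$ is free \cite{Stallings,Swan}. If $H$ is finite and $\cd_RH\le1$, then $|H|$ is invertible in $R$ (see \cite{Dunwoody}).

\begin{prop}\label{prop-Hausdorff}
If $\cd_R\cG\le1$, then the orders of the finite subgroups of the isotropy groups of $\cG$ are invertible in $R$. If $\cd_\Z\cG\le1$, then $\cG$ is torsion-free and Hausdorff.
\end{prop}
\begin{proof}
Fix a splitting $\sigma:I\to P=P(\bE)$. Let $H$ be a subgroup of the isotropy group at $x$, and $J$ the augmentation ideal of $RH$. The group $H$ acts freely on the vertices and the edges of $\Gamma(\bE)$ in $\cG^x$. So $P_x$ is a free $RH$-module and $I_x$ is projective. An $H$-equivariant retraction $\cG^x\to H$ induces a retraction $\pi:I_x\to J$, whence $\cd_RH\le1$. This proves everything except the Hausdorff property.

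Let $R=\Z$. It suffices to show that $X$ is closed in $\cG$. Otherwise some ultrafilter $\mathcal U$ on $X$ converges to an element outside $X$. Since $X$ is Hausdorff, all the limits of $\mathcal U$ in $\cG$ have the same range and source $x$. By continuity of the operations they form a group $H$. It is non-trivial, and it is free by the above.

Let $u,v\in\cG^x$, and suppose that $u_y=v_y$ for $\mathcal U$-almost all $y$. Then $s(u)=s(v)$, and $y=u_yv_y\m$ converges to $uv\m$, so $u\in Hv$. Now take $h\in H$ and write $\sigma(h)=\sum_k a_ke_k$ with edges $e_k$. Then $\sigma(h_y)=\sum_k a_k(e_k)_y$ for $y$ near $x$. For $\mathcal U$-almost all $y$ we have $h_y=y$, and this sum vanishes. Hence the coefficients $a_k$ add up to zero over each class of edges that coincide $\mathcal U$-almost everywhere. Each class lies in one $H$-orbit, so $\sigma(h)\in JP_x$. Applying $\pi\partial$, we get $h-1\in J^2$. Thus $H/[H,H]\cong J/J^2=0$, which is impossible for a non-trivial free group.
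\end{proof}

\begin{rem}\label{rem-open}
A compactly generated open subgroupoid of a free groupoid can have cohomological dimension greater than one.
\end{rem}
\noindent For let $X=\{0,1\}^\Z$ with the shift, and let $\cH\subseteq\Z\ltimes X$ be generated by the bisections $\{2\}\times X$ and $\{1\}\times\{x\mid x_0=1\}$. If $\cH$ had a splitting $\sigma$, then every cycle $\sum a_ee=\sum a_e(e-\sigma\partial e)$ would be a combination of cycles with a uniformly bounded number of edges. But if $x$ has exactly two non-zero coordinates, then the graph on $\cH^x$ consists of two lines joined by two rungs. Its only simple cycle can be arbitrarily long.

\section{From walls to tree lengths}\label{sec-walls}

In this section $\cG$ is Hausdorff.

\begin{defn}
A {\it tree length} on $\cG$ is a continuous function $\ell:\cG\to\{0,1,2,\dots\}$, such that $d(u,v)=\ell(u\m v)$ is a pseudometric on each fibre and
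\begin{align}\label{eq-four}
 d(a,b)+d(u,v)\le\max\{d(a,u)+d(b,v),\ d(a,v)+d(b,u)\}.
\end{align}
It is {\it proper}, if $\ell>0$ outside $X$ and all the sets $T_n=\{g\mid 0<\ell(g)\le n\}$ are compact.
\end{defn}

The {\it sides} of a function $f$ with values in $\F_2=\{0,1\}$ are $f\m(0)$ and $f\m(1)$, and $f$ {\it separates} two points, if they lie on different sides. The four intersections of a side of $f$ with a side of $g$ are the {\it corners} of $f$ and $g$. Two corners are {\it opposite}, if they use different sides of both functions. We say that $f$ and $g$ {\it cross}, if all the corners are non-empty, and that they are {\it nested} otherwise.

Suppose we are given finitely many pairs $(U_i,V_i)$, where $U_i$ is a bisection and $V_i$ is a clopen subset of $r\m(r(U_i))\setminus X$ containing $U_i$. A {\it wall} of $\cG^x$ is a pair $w=(p,i)$ with $p\in\cG^x$ and $s(p)\in r(U_i)$. We call $p_w=p$ its {\it base point} and put $p'_w=pU_i$. Define $\chi_w:\cG^x\to\F_2$ by
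\[
 \chi_w(v)=1\iff p\m v\in V_i.
\]
This is invariant and local, and $\chi_w(p_w)=0$, $\chi_w(p'_w)=1$. Separation and crossing of walls refer to the functions $\chi_w$.

\begin{defn}
These data form a {\it wall system}, if
\begin{enumerate}
 \item[(W1)] for each compact $K\subseteq\cG$ there is a compact $K'\subseteq\cG$, such that every wall separating a $K$-pair $(u,v)$ has its base point in $uK'$;
 \item[(W2)] there is a compact $Q\subseteq\cG$, such that the base points of any two crossing walls form a $Q$-pair.
\end{enumerate}
\end{defn}

Fix a wall system and compact open sets $K_0\subseteq K_1\subseteq\cG$. Call walls $w,w'$ of one fibre {\it near}, if $(p_w,p_{w'})$ is a $Q$-pair, and {\it far} otherwise. By (W1) we may enlarge $Q$ to a compact open set with $Q=Q\m\supseteq\bigcup_i r(U_i)$, so that for far walls $w,w'$ the wall $w$ does not separate $p_{w'}$ from $p'_{w'}$, and no $K_1$-pair is separated by both $w$ and $w'$. The points $p_w,p'_w,p_{w'},p'_{w'}$ then occupy three corners, and the fourth one is empty. In other words, for far $w,w'$ and each point $v$ the function $\omega=\omega_v$, $\omega_v(w)=\chi_w(v)$, satisfies
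\begin{align}\label{eq-clause}
 \omega(w)=\chi_w(p_{w'})\quad\text{or}\quad\omega(w')=\chi_{w'}(p_w).
\end{align}

Crossing of near walls need not be a local property, so we pass from the fibre to a larger space. Let $\Omega_x$ be the set of those $\F_2$-valued functions $\omega$ on the walls of $\cG^x$ which satisfy \eqref{eq-clause} for all far $w,w'$ and differ from $\omega_x$ at finitely many walls. It contains every $\omega_v$, $v\in\cG^x$. Join two elements of $\Omega_x$ by a {\it $w$-edge}, if they differ exactly at $w$.

\begin{lem}\label{lem-Omega}
\leavevmode
\begin{enumerate}
 \item Any $\omega,\omega'\in\Omega_x$ are joined by a path consisting of $w$-edges with $\omega(w)\ne\omega'(w)$.
 \item Both ends of a $w$-edge agree with $\omega_{p_w}$ at all the walls far from $w$. In particular, the number of $w$-edges is bounded independently of $w$ and $x$.
\end{enumerate}
\end{lem}
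\begin{proof}
(i) Put $h_w=\{v\in\cG^x\mid\chi_w(v)=\omega(w)\}$. Among the finitely many walls at which $\omega$ and $\omega'$ differ choose $w$ with $h_w$ minimal. It is enough to show that changing $\omega$ at $w$ preserves \eqref{eq-clause}. If it does not, then $\omega(w)=\chi_w(p_{w'})$ and $\omega(w')\ne\chi_{w'}(p_w)$ for some $w'$ far from $w$. Applying \eqref{eq-clause} to $\omega'$, we get $\omega'(w')\ne\omega(w')$. Applying it to the functions $\omega_v$, we get $h_{w'}\subseteq h_w$. The inclusion is strict, since $h_w$ contains both $p_{w'}$ and $p'_{w'}$. This contradicts the choice of $w$.

(ii) If $w'$ is far from $w$, then the first equality of \eqref{eq-clause} fails at one end of the edge. Hence the second one holds at that end, and so at both.
\end{proof}

A {\it cut} is a function $f:\Omega_x\to\F_2$ depending on finitely many coordinates. We write $f(v)$ for $f(\omega_v)$ and regard $\chi_w$ as the cut $\omega\mapsto\omega(w)$. The {\it support} $\supp f$ is the finite set of walls $w$, such that $f$ separates the ends of some $w$-edge. By Lemma~\ref{lem-Omega}(i), $f$ depends only on the coordinates from $\supp f$.

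Let $c_\Omega(f)$ be the number of edges of $\Omega_x$, and $c_j(f)$ the number of $K_j$-pairs, separated by $f$ ($j=0,1$). By Lemma~\ref{lem-Omega}(ii) and (W1) these numbers are finite, and they are uniformly bounded on the cuts $\chi_w$. Choose positive integers $M_1$, $M_0$ and $m$, in this order, so that the {\it cost}
\[
 c(f)=c_\Omega(f)+M_1c_1(f)+M_0c_0(f)
\]
satisfies, for all walls $w$ of all fibres,
\begin{align}\label{eq-M}
 c_\Omega(\chi_w)<M_1,\qquad c_\Omega(\chi_w)+M_1c_1(\chi_w)<M_0,\qquad c(\chi_w)\le m.
\end{align}
A non-constant cut is {\it connected}, if its support is connected under nearness. Let $\cD_x$ be the set of connected cuts of cost at most $m$. Since $|\supp f|\le c(f)$, the base points of any two walls from the support of $f\in\cD_x$ form a $Q^m$-pair.

\begin{lem}\label{lem-disconnected}
A non-constant cut which is not connected is a sum of two cuts of smaller cost.
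\end{lem}
\begin{proof}
Let $\supp f=S_1\sqcup S_2$, where the $S_i$ are non-empty and each wall of $S_1$ is far from each wall of $S_2$. Write $f$ as a polynomial in the $\chi_w$, $w\in\supp f$. For $w\in S_1$ and $w'\in S_2$ condition \eqref{eq-clause} says that
\[
 (\chi_w+\chi_w(p_{w'}))(\chi_{w'}+\chi_{w'}(p_w))=0
\]
on $\Omega_x$. So a monomial involving both $S_1$ and $S_2$ can be replaced by monomials of lower degree. Eventually $f=f_1+f_2$, where $f_i$ depends only on $S_i$. Neither $f_i$ is constant, so $c(f_i)>0$. No edge and no $K_1$-pair is separated by both $f_1$ and $f_2$. Hence $c(f)=c(f_1)+c(f_2)$.
\end{proof}

\begin{lem}\label{lem-cross}
For each compact $L$ there is a compact $L'$ with the following property. If the base points of $\supp f$ lie in $uL$ and $g\in\cD_x$ crosses $f$, then the base points of $\supp g$ lie in $uL'$.
\end{lem}
\begin{proof}
Put $S=\supp f$ and $T=\supp g$. Two base points of $S$ form an $L\m L$-pair, and two base points of $T$ form a $Q^m$-pair. Hence, by (W1), there is a compact $L'$, such that the following holds as soon as one base point of $T$ is outside $uL'$: each wall of $S$ is far from each wall of $T$, no wall of $S$ separates two base points of $T$, and no wall of $T$ separates two base points of $S$.

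In this situation take base points $p$ of $S$ and $q$ of $T$, and let $\omega\in\Omega_x$. If $\omega(w)\ne\chi_w(q)$ for some $w\in S$, then $\omega(w')=\chi_{w'}(p)$ for all $w'\in T$ by \eqref{eq-clause}. Thus $f(\omega)=f(q)$ or $g(\omega)=g(p)$, which means that $f$ and $g$ are nested.
\end{proof}

In particular, the number $\mu(f)$ of elements of $\cD_x$ crossing a cut $f$ is finite. Define the {\it rank} of $f$ to be $\rho(f)=(c(f),\mu(f))$. Ranks are added componentwise and well-ordered lexicographically. Call $f\in\cD_x$ {\it reducible}, if there is $g\in\cD_x$ crossing $f$, such that the two corners which make up one of the sides of $f$ both have rank less than $\rho(f)$. Here corners are identified with their characteristic functions. Let $\cN_x$ be the set of irreducible elements of $\cD_x$. It is closed under $f\mapsto1+f$.

\begin{lem}\label{lem-nested}
The elements of $\cN_x$ are pairwise nested. Each cut $f$ with $c(f)\le m$ is a sum of a constant and of elements of $\cN_x$ of cost at most $c(f)$.
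\end{lem}
\begin{proof}
The second assertion follows by induction on $\rho(f)$ from Lemma~\ref{lem-disconnected} and the definition of reducibility.

Let $f,g\in\cD_x$ cross, and let $h,h'$ be opposite corners. We claim that
\begin{align}\label{eq-submod}
 \rho(h)+\rho(h')<\rho(f)+\rho(g).
\end{align}
A pair of points of $\Omega_x$ is separated by at least as many of $f,g$ as of $h,h'$. So $c(h)+c(h')\le c(f)+c(g)$. Now let $k\in\cD_x$. If $k$ is nested with $f$, then a side of $k$ lies in a side of $f$ and therefore misses $h$ or $h'$. Thus $k$ crosses at most one of $h,h'$, and the same holds if $k$ is nested with $g$. If $k$ is nested with both, then a side of $k$ lies in a side of $f$ and a side of $k$ lies in a side of $g$. These are the same side of $k$, as otherwise a corner would be empty. This side lies in a corner, so $k$ crosses no corner. Finally, $k=f$ crosses $g$, but no corner. Summing over $k$, we get $\mu(h)+\mu(h')<\mu(f)+\mu(g)$, which proves \eqref{eq-submod}.

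Suppose that $f$ and $g$ are irreducible and $\rho(f)\le\rho(g)$. Each side of $g$ contains a corner of rank at least $\rho(g)$. By \eqref{eq-submod} these two corners are not opposite, so they make up a side of $f$. The other side of $f$ contains a corner of rank at least $\rho(f)$. It is opposite to one of the first two, contrary to \eqref{eq-submod}.
\end{proof}

A cut is given by a polynomial in finitely many $\chi_w$. Moving the base points of these walls and keeping the polynomial, we transport the cut to nearby fibres. So it makes sense to speak of local properties of cuts.

\begin{lem}\label{lem-local}
Support, cost, rank, equality and crossing of cuts, as well as membership in $\cD_x$ and $\cN_x$, are invariant and local.
\end{lem}
\begin{proof}
Invariance is clear. For locality we use Remark~\ref{rem-local}. Let $\omega$ be obtained from $\omega_u$ by changing it on a given finite set $Z$ of walls. If \eqref{eq-clause} fails for $w,w'$, then one of them, say $w$, is in $Z$, and $w'$ either belongs to $Z$ or separates $u$ from $p_w$. By (W1) the condition $\omega\in\Omega_x$ is therefore local. By Lemma~\ref{lem-Omega}(ii) the finite list of $w$-edges is local, and hence so are $\supp f$ and $c_\Omega(f)$. The numbers $c_j(f)$ are local by (W1). This takes care of the cost and of $\cD_x$.

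A cut is zero exactly when its support is empty and it vanishes at $x$. So equality and crossing are local. By Lemma~\ref{lem-cross}, to find all the elements of $\cD_x$ crossing $f$ it suffices to examine the functions of the walls based in a set $xL'$, with one compact open $L'$ serving for all nearby fibres. Thus $\mu$, the rank and reducibility are local.
\end{proof}

\begin{prop}\label{prop-walls}
Given a wall system on $\cG$ and compact open sets $K_0\subseteq K_1$, there are a tree length $\ell$ on $\cG$ and non-negative integers $C$ and $n_0\le n_1$, such that
\begin{enumerate}
 \item at most $C\,d(u,v)$ walls separate $u$ from $v$;
 \item $\ell\le n_j$ on $K_j$, $j=0,1$;
 \item if $d(u,v)\le n_j$, then each wall separating $u$ from $v$ separates some $K_j$-pair.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cN(u,v)=\{f\in\cN_x\mid f(u)=0,\ f(v)=1\}$. The support of such an $f$ contains a wall separating $u$ from $v$. By (W1) and Lemma~\ref{lem-local} the set $\cN(u,v)$ is finite, invariant and local. Put
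\[
 d(u,v)=\sum_{f\in\cN(u,v)}\lambda(f),\qquad
 \lambda(f)=\begin{cases}
 1,& c_0(f)>0,\\
 n_0+1,& c_0(f)=0<c_1(f),\\
 n_1+1,& c_1(f)=0.
 \end{cases}
\]
For a $K_0$-pair only the first case occurs, so by compactness we can choose $n_0$ to satisfy (ii). For a $K_1$-pair only the first two cases occur, so we can then choose $n_1\ge n_0$ to satisfy (ii). The function $\ell(g)=d(r(g),g)$ is continuous.

Consider four points and the three sums appearing in \eqref{eq-four}. A cut which separates one point from the other three contributes equally to all the sums. A cut which divides the points into two pairs contributes $0$ to one sum and equal amounts to the other two. Since $\cN_x$ is nested, at most one division into pairs occurs. So the two largest sums are equal, and $\ell$ is a tree length.

For each $i$ and $y\in r(U_i)$, Lemma~\ref{lem-nested} expresses $\chi_{(y,i)}$ through $\cN_y$. By Lemma~\ref{lem-local} the expression remains valid near $y$. Using compactness of the $r(U_i)$ and invariance, we find a compact $L$, such that every $\chi_w$ is a sum of a constant and of elements of $\cN_x$ whose supports are based in $p_wL$. A given element of $\cN_x$ then occurs in the expressions of boundedly many walls. If $w$ separates $u$ from $v$, then so does one of the summands. This gives (i).

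If $w$ separates no $K_j$-pair, then $c(\chi_w)<M_j$ by \eqref{eq-M}. By Lemma~\ref{lem-nested}, $\chi_w$ is a sum of a constant and of elements $f\in\cN_x$ with $c(f)<M_j$. These have $c_j(f)=0$, so $\lambda(f)>n_j$. This gives (iii).
\end{proof}

\section{From tree lengths to bases}\label{sec-lengths}

In this section $\cG$ is Hausdorff and $\ell$ is a proper tree length on a clopen subgroupoid $\cH$ of $\cG$. We work in the fibres of $\cG$ and put $d(u,v)=\infty$, if $(u,v)$ is not an $\cH$-pair. Denote by $\cH_n$ the subgroupoid generated by $T_n$. Then $\cH_0=X$ and $\cH=\bigcup_n\cH_n$.

Fix $n\ge1$. A pair $(u,v)$ with $d(u,v)=n$ is {\it essential}, if there is no $z$ with $d(u,z)<n$ and $d(z,v)<n$. Its {\it block} is the finite set
\[
 \beta(u,v)=\{z\mid d(z,u)\le n,\ d(z,v)\le n\}.
\]
These notions are invariant and local.

\begin{lem}\label{lem-block}
A block $\beta$ has diameter $n$. If $a,b\in\beta$ and $d(a,b)=n$, then $(a,b)$ is essential and $\beta(a,b)=\beta$.
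\end{lem}
\begin{proof}
Let $\beta=\beta(u,v)$. For $a,b\in\beta$ inequality \eqref{eq-four} gives $d(a,b)+n\le2n$. Let $d(a,b)=n$, and suppose that $d(a,z),d(z,b)<n$. Then \eqref{eq-four} gives $d(z,t)+n<2n$ for all $t\in\beta$. Taking $t=u$ and $t=v$, we get a contradiction. So $(a,b)$ is essential, and $\beta\subseteq\beta(a,b)$, since $\beta$ has diameter $n$. The converse inclusion follows by exchanging the roles of $(a,b)$ and $(u,v)$.
\end{proof}

It follows that $d(a,b)<n$ is an equivalence relation on $\beta$. Its classes will be called the {\it parts} of $\beta$. An {\it $n$-path} is a sequence of points with consecutive distances at most $n$.

\begin{lem}\label{lem-cocycle}
For each block $\beta$ of a fibre let $\varphi_\beta$ be a function from $\beta$ to a fixed abelian group which is constant on the parts. For $d(a,b)\le n$ put $\kappa(a,b)=\varphi_\beta(b)-\varphi_\beta(a)$, if $(a,b)$ is essential with block $\beta$, and $\kappa(a,b)=0$ otherwise. Then $\kappa$ sums to zero along each closed $n$-path.
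\end{lem}
\begin{proof}
By Lemma~\ref{lem-block} the formula $\kappa(a,b)=\varphi_\beta(b)-\varphi_\beta(a)$ holds for all $a,b\in\beta$. If a closed $n$-path with at most three points has an essential step, then all its points lie in the block of this step, and the sum telescopes. In a longer closed $n$-path fix a point $o$, take a point $z$ farthest from $o$, and let $a,b$ be its neighbours. By \eqref{eq-four}, $d(a,b)+d(o,z)\le n+d(o,z)$. So $z$ can be omitted, and by the case of three points this does not change the sum.
\end{proof}

Let $\Delta$ be the bipartite graph whose vertices are the $\cH_{n-1}$-classes and the blocks of a fibre. It has one edge for each part of each block, joining this block to the class which contains the part.

\begin{cor}\label{cor-Delta}
The graph $\Delta$ is a forest, and its components correspond to the $\cH_n$-classes.
\end{cor}
\noindent Indeed, a non-essential pair at distance at most $n$ is an $\cH_{n-1}$-pair, which gives the second assertion. Suppose that a part $\pi$ of a block $\beta$ lies on a simple cycle of $\Delta$. We obtain a closed $n$-path with exactly one essential step in $\beta$, and this step has exactly one end in $\pi$. This contradicts Lemma~\ref{lem-cocycle}, applied to the characteristic function $\varphi_\beta$ of $\pi$ and to $\varphi_{\beta'}=0$ for $\beta'\ne\beta$.

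\begin{lem}\label{lem-marks}
One can choose, in an invariant and local way, a subset $\beta^\circ$ of each block $\beta$, and for each $o\in\beta^\circ$ a linear order $<_o$ on $\beta$ with least element $o$, so that $|\beta^\circ|$ is the order of a finite subgroup of an isotropy group.
\end{lem}
\begin{proof}
A {\it colouring} will mean a finite partition of $T_n$ into bisections, called colours, together with linear orders on the colours and on the sets of colours. Given a colouring and $o\in\beta$, the elements $o\m v$, $v\in\beta\setminus\{o\}$, have distinct colours. This defines $<_o$ and a set of colours $t(o)$. Let $\beta^\circ$ consist of those $o$ for which $t(o)$ is least. Call the colouring {\it good} for $\beta$, if $|\beta^\circ|$ is as required. This is an invariant and local condition on $\beta$.

For a given $\beta$ take a colouring in which distinct elements of the form $o\m v$, $o\ne v\in\beta$, have distinct colours. Then $t(o)=t(p)$ means that $o\m\beta=p\m\beta$, that is, $o$ and $p$ lie in one orbit of the stabilizer of $\beta$ in the isotropy group. The stabilizer acts freely on $\beta$, so this colouring is good for $\beta$. Each block is a translate of $\beta(r(g),g)$ with $g$ in a clopen subset of the compact set $T_n$. Hence there is a finite list of colourings containing a good one for each block. Use the first good colouring in the list.
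\end{proof}

\begin{prop}\label{prop-step}
Let $n\ge1$.
\begin{enumerate}
 \item If $\cG$ is torsion-free, then each basis of $\cH_{n-1}$ extends to a basis of $\cH_n$ by adding finitely many bisections.
 \item If the orders of the finite subgroups of the isotropy groups are invertible in $R$, then $I_{\cH_n}/I_{\cH_{n-1}}$ is projective. Consequently, $I_\cH$ is projective and each $I_{\cH_n}$ is a direct summand of it.
\end{enumerate}
\end{prop}
\begin{proof}
For $a\in\beta$ and $o\in\beta^\circ$ let $a_o$ be the $<_o$-least point in the part of $a$.

(i) Here each $\beta^\circ$ is a single point $o$. Draw an edge from $o$ to each of the points $a_o\ne o$. By invariance and locality these edges are the $B$-pairs for a clopen set $B\subseteq T_n$. Cut $B$ into finitely many bisections. If we collapse the $\cH_{n-1}$-classes to points, the new edges form the graph obtained from $\Delta$ by contracting one edge at each block. It remains to apply Corollary~\ref{cor-Delta}.

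(ii) Cut $T_n$ into a finite family $\mathbf T$ of bisections. The edges of $\Gamma(\mathbf T)$ are the pairs $[a,b]$ with $0<d(a,b)\le n$, and we put $[a,a]=0$. Apply Lemma~\ref{lem-cocycle} to
\[
 \varphi_\beta(a)=\frac1{|\beta^\circ|}\sum_{o\in\beta^\circ}[o,a_o].
\]
It shows that $b-a\mapsto\kappa(a,b)$ is a well-defined linear map on each stalk of $I_{\cH_n}$. Being invariant and local, it is a homomorphism $I_{\cH_n}\to P(\mathbf T)$. It vanishes on $I_{\cH_{n-1}}$, and $\partial\kappa(a,b)\equiv b-a$ modulo $I_{\cH_{n-1}}$. So $I_{\cH_n}/I_{\cH_{n-1}}$ is a direct summand of $P(\mathbf T)$. Since $I_{\cH_0}=0$, the module $I_\cH$ is the direct sum of complements of $I_{\cH_{n-1}}$ in $I_{\cH_n}$, $n\ge1$.
\end{proof}

\begin{lem}\label{lem-extend}
Let $N\ge1$. Each proper tree length $\ell'$ on $\cH_{n-1}$ extends to a proper tree length on $\cH_n$ which is at least $N$ outside $\cH_{n-1}$.
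\end{lem}
\begin{proof}
Let $d'$ be the metric defined by $\ell'$ on an $\cH_{n-1}$-class. Adjoin to the class one new point for each edge $\pi$ of $\Delta$ at this class. For a point $v$ and distinct edges $\pi,\pi'$ put
\[
 d'(v,\pi)=\max_{a\in\pi}d'(v,a),\qquad d'(\pi,\pi')=\max_{a\in\pi,\ a'\in\pi'}d'(a,a').
\]
Choosing points at which the maxima are attained, we get the triangle inequality, and also \eqref{eq-four} for four distinct points. With a repeated point \eqref{eq-four} follows from the triangle inequality. Next, make the set of parts of each block a metric space in which all non-zero distances equal $N$.

Glue all these spaces along the points $\pi$, as prescribed by the forest $\Delta$. One-point unions preserve \eqref{eq-four}. So we obtain an invariant metric $d''$ on each $\cH_n$-class, which satisfies \eqref{eq-four}, extends $d'$, and is at least $N$ between different $\cH_{n-1}$-classes. The number $d''(u,v)$ is computed from the reduced path of $\Delta$ between the classes of $u$ and $v$. This path persists in nearby fibres, because blocks and parts are local and $\cH_{n-1}$ is open. So $d''$ is local. If $d''(u,v)\le k$, then $v$ is reached from $u$ in at most $2k+1$ steps, each of which is a $T_n$-pair or has $d'\le k$. This proves properness.
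\end{proof}

\section{From splittings to walls}\label{sec-core}

In this section $\cG$ is Hausdorff and $\sigma:I\to P(\bE)$ is a splitting. For an edge $e$ we denote by $\sigma_e(u,v)\in R$ the coefficient of $e$ in $\sigma(u,v)$. By continuity, each element of $\cG$ lies in a bisection $U$, such that
\begin{align}\label{eq-form}
 \sigma(g)=\sum_ka_k\,e_k(r(g)),\qquad g\in U.
\end{align}
Here the sum is finite, the $a_k\in R$ are non-zero constants, and the $e_k(y)$ are pairwise distinct edges depending continuously on $y\in r(U)$. For a subfamily $\bF\subseteq\bE$ put
\[
 \cZ(\bF)=\{g\in\cG\mid\sigma(g)\in P(\bF)\}.
\]
This is a subgroupoid, since $\sigma(gh)=\sigma(g)+g\sigma(h)$. By \eqref{eq-form} it is clopen, and each compact set lies in $\cZ(\bF)$ for some finite $\bF$. The support of a chain with boundary $v-u$ contains a path from $u$ to $v$, so
\[
 \cZ(\bF)\subseteq\gen\bF.
\]
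For finite $\bF$ the left-hand side is closed and the right-hand side is compactly generated. The next proposition provides subgroupoids which are compactly generated and complemented at the same time.

\begin{prop}\label{prop-core}
Let $\bE_0\subseteq\bE_1$ be finite subfamilies of $\bE$ with $\gen{\bE_0}=\cZ(\bE_0)$, and let $K\subseteq\cZ(\bE_1)$ be compact. Then there are a clopen subgroupoid $\cH$, a proper tree length on $\cH$ and integers $n_0\le n_1$, such that
\[
 \cH_{n_0}=\gen{\bE_0},\qquad K\subseteq\cH_{n_1}\subseteq\cZ(\bE_1),
\]
and $\cH_{n_1}$ is complemented in $\cG$.
\end{prop}
\begin{proof}
Choose finite subfamilies $\bE_1\subseteq\bE_2\subseteq\bE_3$ so that, with $\cZ_i=\cZ(\bE_i)$,
\[
 \cZ_1\subseteq\gen{\bE_1}\subseteq\cZ_2\subseteq\gen{\bE_2}\subseteq\cZ_3\subseteq\gen{\bE_3}.
\]
We shall construct a wall system on the groupoid $\cZ_3$ and take $\cH=\cZ_2$.

Cut the members of $\bE_2$ and their inverses into finitely many bisections $U$ satisfying \eqref{eq-form}. For each such $U$ and each index $k$ in \eqref{eq-form} take the pair $(U,V)$, where
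\[
 V=\{h\in\cZ_3\mid r(h)\in r(U),\ \ \sigma_{e_k(r(h))}(r(h),h)\ne0\}.
\]
A wall $w$ of $\cZ_3^x$ with base point $p$ comes with the edge $e_w=p\,e_k(s(p))$, and $\chi_w(v)=1$ exactly when $\sigma_{e_w}(p,v)\ne0$. This formula defines $\chi_w$ on all of $\cG^x$. The walls have the following two properties.
\begin{enumerate}
 \item[(a)] If $\chi_w$ separates $u,v\in\cG^x$, then $\sigma_{e_w}(u,v)\ne0$.
 \item[(b)] If $(u,v)$ is an $\cH$-pair in $\cZ_3^x$ and $\sigma_e(u,v)\ne0$, then some wall $w$ with $e_w=e$ separates $u$ from $v$.
\end{enumerate}
Property (a) follows from $\sigma(u,v)=\sigma(p,v)-\sigma(p,u)$. For (b) take a path of $\Gamma(\bE_2)$ from $u$ to $v$. It has consecutive vertices $p,p'$ with $\sigma_e(u,p)=0\ne\sigma_e(u,p')$. Then $\sigma_e(p,p')\ne0$, so there is a wall $w$ with $p_w=p$ and $e_w=e$. It separates $u$ from $v$, since $\sigma_e(p,u)=0$ and $\sigma_e(p,v)=\sigma_e(u,v)$.

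Let $L\subseteq\cG$ be compact, and let $\chi_w$ separate an $L$-pair $(u,v)$ of $\cG^x$. Then $e_w$ occurs both in $\sigma(u,v)$ and in $\sigma(p_w,p'_w)$. By \eqref{eq-form} its origin lies in $uL_1\cap p_wL_1$ for a compact $L_1$ depending only on $L$. Thus
\begin{align}\label{eq-W1}
 p_w\in uL_1L_1\m.
\end{align}
Since $\cZ_3$ is closed, $L_1L_1\m\cap\cZ_3$ is compact, and (W1) follows.

To prove (W2), let $S_w\subseteq\cG^x$ be the set of ends of those edges of $\Gamma(\bE_3)$ whose ends are separated by $\chi_w$. It contains $p_w$, and by \eqref{eq-W1} it lies in $p_wL_2$ for a fixed compact $L_2$. Applying \eqref{eq-W1} again, we find a compact $Q\subseteq\cG$, such that $\chi_w$ is constant on $S_{w'}$ and $\chi_{w'}$ is constant on $S_w$, unless $(p_w,p_{w'})$ is a $Q$-pair. If it is not, then the set
\[
 \{v\in\cG^x\mid\chi_w(v)\ne\chi_w(p_{w'}),\ \ \chi_{w'}(v)\ne\chi_{w'}(p_w)\}
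\]
misses $S_w\cup S_{w'}$. So no edge of $\Gamma(\bE_3)$ leaves this set, and it misses the component of $p_w$. That component contains $\cZ_3^x$. Hence $w$ and $w'$ are nested on $\cZ_3^x$, and (W2) holds with $Q\cap\cZ_3$.

Let $K_0$ be the union of the members of $\bE_0$, and let $K_1$ be a compact open set with $K\cup K_0\subseteq K_1\subseteq\cZ_1$. Take $\ell$, $C$, $n_0$ and $n_1$ from Proposition~\ref{prop-walls} and restrict $\ell$ to $\cH$. For $g\in\cH$ the chain $\sigma(g)$ lies in $P(\bE_2)$, and by (b) it has at most $C\ell(g)$ edges. So there is a path of $\Gamma(\bE_2)$ of length at most $C\ell(g)$ from $r(g)$ to $g$. It follows that $\ell>0$ on $\cH\setminus X$, and that the closed set $\{g\in\cH\mid0<\ell(g)\le n\}$ lies in a compact one. Thus $\ell$ is proper on $\cH$.

We have $K_j\subseteq\cH_{n_j}$. Let $g\in\cH$ with $\ell(g)\le n_j$, and let $e$ occur in $\sigma(g)$. By (b) and Proposition~\ref{prop-walls}(iii), a wall $w$ with $e_w=e$ separates some $K_j$-pair $(u,v)$. By (a), $e$ occurs in $\sigma(u,v)\in P(\bE_j)$. Therefore $\cH_{n_j}\subseteq\cZ(\bE_j)$, and in particular $\cH_{n_0}=\gen{\bE_0}$.

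Finally, let $\pr:P(\bE)\to P(\bE_1)$ be the projection. Then $\partial\circ\pr\circ\sigma$ maps $I$ into $I_{\gen{\bE_1}}\subseteq I_\cH$ and is the identity on $I_{\cZ_1}\supseteq I_{\cH_{n_1}}$. By Propositions~\ref{prop-Hausdorff} and~\ref{prop-step}(ii) there is a retraction $I_\cH\to I_{\cH_{n_1}}$. The composite is a retraction $I\to I_{\cH_{n_1}}$.
\end{proof}

To iterate Proposition~\ref{prop-core}, we adapt the splitting to the subgroupoid already constructed.

\begin{rem}\label{rem-adapt}
If $\gen\bB$ is complemented, then there is a splitting $\sigma':I\to P(\bB\sqcup\bE)$ which maps $I_{\gen\bB}$ into $P(\bB)$. If, moreover, $\bB$ is independent, then $\sigma'\partial$ is the identity on $P(\bB)$.
\end{rem}
\noindent Indeed, since $I$ is projective, a retraction $I\to I_{\gen\bB}$ can be written as $\partial\tau$ with $\tau:I\to P(\bB)$. Put $\sigma'=\tau+\sigma(\id-\partial\tau)$.

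\section{Groupoids of cohomological dimension one}\label{sec-main}

\begin{lem}\label{lem-enlarge}
Let $\cG$ be Hausdorff and torsion-free with $\cd_R\cG\le1$. Let $\bB$ be a basis of a complemented subgroupoid and $K\subseteq\cG$ a compact set. Then there is a finite family $\bB'$, such that $\bB\sqcup\bB'$ is a basis of a complemented subgroupoid containing $K$.
\end{lem}
\begin{proof}
By Remark~\ref{rem-adapt} there is a splitting $\sigma:I\to P(\bE)$ with $\bB\subseteq\bE$ and $\sigma\partial=\id$ on $P(\bB)$. Choose a finite $\bE_1\subseteq\bE$ with $K\subseteq\cZ(\bE_1)$ and put $\bE_0=\bE_1\cap\bB$. Then $\gen{\bE_0}=\cZ(\bE_0)$, so Proposition~\ref{prop-core} applies. By Proposition~\ref{prop-step}(i) the basis $\bE_0$ of $\cH_{n_0}$ extends to a finite basis $\bC=\bE_0\sqcup\bB'$ of $\cH_{n_1}$. Since $\cH_{n_1}$ is complemented, there is $\tau:I\to P(\bC)$ with $\tau\partial=\id$ on $P(\bC)$.

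Let $\delta$ be the component of $\sigma$ in $P(\bB\setminus\bE_0)$. Then $\delta\partial$ is the identity on $P(\bB\setminus\bE_0)$. It is zero on $P(\bC)$, because $\cH_{n_1}\subseteq\cZ(\bE_1)$. So the endomorphism $(\tau,\delta)\circ\partial$ of
\[
 P(\bB\sqcup\bB')=P(\bC)\oplus P(\bB\setminus\bE_0)
\]
is unitriangular and hence invertible. Thus $\partial:P(\bB\sqcup\bB')\to I$ is a split monomorphism, as required.
\end{proof}

\begin{thrm}\label{thrm-main}
For an ample groupoid $\cG$ with paracompact unit space $X$ the following conditions are equivalent:
\begin{enumerate}
 \item $\cd_\Z\cG\le1$;
 \item $\cG$ is Hausdorff and torsion-free, and $\cd_R\cG\le1$ for some non-zero commutative ring $R$;
 \item $\cG$ is free;
 \item $\cG\cong F\ltimes X$ for a semi-saturated partial action, with clopen domains, of a free group $F$.
\end{enumerate}
If $\cG$ is compactly generated, then $F$ can be chosen of finite rank.
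\end{thrm}
\begin{proof}
Lemma~\ref{lem-free} and Proposition~\ref{prop-Hausdorff} give (iv)$\Leftrightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii). Assume (ii) and fix a splitting $\sigma:I\to P(\bE)$. We reduce to countable steps by Kaplansky's method \cite{Kaplansky}.

Call $\bF\subseteq\bE$ {\it stable}, if each member of $\bF$ lies in $\cZ(\bF)$, that is, $\gen\bF=\cZ(\bF)$. Unions of stable families are stable. Each bisection lies in $\cZ(\bF)$ for a finite $\bF$, and iterating this we see that each member of $\bE$ belongs to a countable stable family. Consider the pairs $(\bF,\bB)$, where $\bF$ is stable and $\bB$ is a set of non-empty bisections which is a basis of $\gen\bF$. Ordered by inclusion, they satisfy the hypothesis of Zorn's lemma. Let $(\bF,\bB)$ be maximal.

If $\bF\ne\bE$, choose a stable $\bF'\supsetneq\bF$ with $\bF'\setminus\bF$ countable. The subgroupoid $\cL=\gen{\bF'}=\cZ(\bF')$ is clopen, and $\cL^x$ is a component of $\Gamma(\bF')$ in $\cG^x$. For $u,v\in\cL^x$ delete from $\sigma(u,v)\in P(\bF')$ the edges outside this component. We get a splitting $\sigma'$ for the groupoid $\cL$ and the family $\bF'$, so $\cd_R\cL\le1$. Composing $\sigma'$ with the projection onto $P(\bF)$ and with $\partial$, we see that $\gen\bF$ is complemented in $\cL$. Apply Lemma~\ref{lem-enlarge} in $\cL$ repeatedly, taking for $K$ the members of $\bF'\setminus\bF$ in turn. The union of the resulting families is a basis of $\cL$ containing $\bB$. This contradicts maximality. Hence $\bF=\bE$, and (iii) holds.

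If $\cG$ is compactly generated, then a finite part of a basis already generates $\cG$.
\end{proof}

\begin{thrm}\label{thrm-Dunwoody}
Let $\cG$ be a $\sigma$-compact Hausdorff ample groupoid. Then $\cd_R\cG\le1$ if and only if $\cG$ has a proper tree length and the orders of the finite subgroups of its isotropy groups are invertible in $R$.
\end{thrm}
\begin{proof}
Sufficiency is Proposition~\ref{prop-step}(ii) with $\cH=\cG$. Let $\cd_R\cG\le1$. The condition on the orders holds by Proposition~\ref{prop-Hausdorff}. Write $\cG$ as a union of compact sets $L_1,L_2,\dots$. We construct complemented subgroupoids $X=\cL_0\subseteq\cL_1\subseteq\cdots$, each generated by finitely many bisections, and compatible proper tree lengths on them, so that $L_i\subseteq\cL_i$ and the length is at least $i$ on $\cL_i\setminus\cL_{i-1}$.

Let $\cL_{i-1}=\gen{\bE_0}$ with $\bE_0$ finite. By Remark~\ref{rem-adapt} there is a splitting for which $\gen{\bE_0}=\cZ(\bE_0)$. Apply Proposition~\ref{prop-core} with $K=L_i$ and a large enough $\bE_1$, and put $\cL_i=\cH_{n_1}$. The length already defined on $\cL_{i-1}=\cH_{n_0}$ extends to $\cL_i$ by $n_1-n_0$ applications of Lemma~\ref{lem-extend} with $N=i$.

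The union of these lengths is a tree length on $\cG$. It is proper, since the elements of length at most $n$ lie in $\cL_n$.
\end{proof}

\begin{cor}
Freeness is invariant under Morita equivalence of ample groupoids with paracompact unit spaces. A clopen subgroupoid of a $\sigma$-compact free groupoid is free.
\end{cor}
\noindent For a Morita equivalence induces an equivalence of the categories of modules which preserves the constant sheaf, and a proper tree length restricts to a proper tree length on a clopen subgroupoid.

\begin{cor}\label{cor-index}
Let $\cG$ be Hausdorff and torsion-free, and let $\cH$ be a clopen subgroupoid with $\cG=K\cH$ for a compact set $K$. If $\cH$ is free, then so is $\cG$. In particular, if a virtually free group $G$ acts on a compact totally disconnected Hausdorff space $X$ with torsion-free stabilizers, then $G\ltimes X$ is free.
\end{cor}
\noindent Indeed, take $R=\Q$. The module $M=\Q[\cG]/I_\cH$ has projective dimension at most one, as $I_\cH\cong P(\bB)$ for a basis $\bB$ of $\cH$. Its stalk at $x$ has as a basis the set of $\cH$-classes of $\cG^x$. Each class meets $xK$, so this set is finite and local. The average of the classes splits the augmentation $M\to\Q$, whence $\cd_\Q\cG\le1$.

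\begin{cor}\label{cor-hered}
Let $\cG$ be Hausdorff and torsion-free with compact unit space, and let $k$ be a field. If $k\cG$ is left hereditary, then $\cG$ is free. This applies whenever $k\cG$ is isomorphic, as a ring, to the Leavitt path algebra of a finite graph over $k$.
\end{cor}
\noindent For $I$ corresponds to a left ideal of $k\cG$, and these Leavitt path algebras are hereditary \cite{AMP}.

\begin{cor}\label{cor-Cantor}
Let $\cG$ be a second countable, principal, minimal and amenable ample groupoid over the Cantor set, which has an invariant probability measure. Then $\cG$ is the groupoid of a minimal homeomorphism if and only if $\cd_\Z\cG\le1$ and $H_1(\cG)\ne0$.
\end{cor}
\begin{proof}
By \cite[Theorem B]{St-free}, if $\bB$ is a basis of $\cG$, then $H_1(\cG)$ is the group of invariant, local, divergence-free integer flows on the trees $\Gamma(\bB)$ which involve finitely many labels. This shows necessity.

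Conversely, take a basis by Theorem~\ref{thrm-main} and a non-zero flow, and call an edge {\it active}, if it carries non-zero flow. Each active edge lies on a bi-infinite active line, and by minimality each fibre contains such a line. Suppose that in some fibre the active edges do not form a single line. Then either three active edges meet at a vertex, or the path between two active edges contains an inactive one. Both configurations persist in nearby fibres. So there are a finite $\bB_0\subseteq\bB$ and a non-empty open set of units whose components in $\Gamma(\bB_0)$ have at least three ends. This set has positive measure by minimality. But, by \cite{Adams}, in a locally finite treeing of an amenable equivalence relation preserving a probability measure almost every tree has at most two ends.

Thus each fibre contains exactly one active line, and the flow orients it. The units lying on these lines form a non-empty clopen set $Y$. By minimality and compactness, $X\setminus Y$ is the disjoint union of the sources of finitely many bisections $B_1,\dots,B_k$ with ranges in $Y$. After each point $u$ of a line insert those of $uB_1,\dots,uB_k$ which are defined. The resulting oriented line passes through each point of the fibre exactly once, and it is invariant and local. So $\cG$ has a basis consisting of one bisection with range and source $X$, and $\cG\cong\Z\ltimes X$.
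\end{proof}

\section{Split extensions and twisted partial actions}\label{sec-ext}

In this section $X$ is compact and $R=\Z$. An inverse monoid with zero is {\it Boolean}, if its idempotents form a Boolean algebra, compatible pairs of elements have joins, and multiplication distributes over these joins. By non-commutative Stone duality \cite{LL}, these are exactly the monoids $\Bis(\cG)$ of bisections of ample groupoids with compact unit space, and $\cG$ is the groupoid of germs of $\Bis(\cG)$. If $\Sigma$ is another ample groupoid over $X$, then passing to germs identifies the homomorphisms $\Bis(\Sigma)\to\Bis(\cG)$ which fix the idempotents with the continuous homomorphisms $\Sigma\to\cG$ which fix $X$ (compare \cite[Section 3]{St-twists}).

\begin{lem}\label{lem-section}
Let $\Sigma\to\cG$ be a continuous surjective homomorphism fixing $X$. Then each bisection of $\cG$ lifts to a bisection of $\Sigma$. If $\cG$ is free, then there is a continuous homomorphic section $\cG\to\Sigma$.
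\end{lem}
\begin{proof}
The map is a local homeomorphism, so it has a continuous section over each bisection. Lift a basis of $\cG$. The lifted family defines the same partial action of $F$ on $X$, and the corresponding map \eqref{eq-eval} from $F\ltimes X\cong\cG$ to $\Sigma$ is the desired section.
\end{proof}

Fix an epimorphism $\partial:P\to I$ with $P$ projective.

\begin{rem}\label{rem-derivation}
Suppose that there is a continuous map $D:\cG\to P$ with $D(\gamma)\in P_{r(\gamma)}$, $\partial D(\gamma)=\gamma-r(\gamma)$ and $D(\gamma\eta)=D(\gamma)+\gamma D(\eta)$. Then $\cG$ is free.
\end{rem}
\noindent Indeed, $v-u\mapsto D(v)-D(u)$ is a right inverse of $\partial$, so Theorem~\ref{thrm-main} applies.\\

As in \cite{Lausch,DK2}, an {\it extension} $A\to U\to S$ of a semilattice of groups $A$ by an inverse semigroup $S$ is given by an idempotent-separating epimorphism $j:U\to S$ of inverse semigroups with $A=j\m(E(S))$. It {\it splits}, if $j$ has a homomorphic right inverse. We call the extension {\it Boolean}, if $U$ is a Boolean inverse monoid.

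\begin{thrm}\label{thrm-split}
For a Boolean inverse monoid $S$ the following conditions are equivalent:
\begin{enumerate}
 \item each Boolean extension $A\to U\to S$ splits;
 \item each Boolean extension $A\to U\to S$ with commutative $A$ splits;
 \item $S\cong\Bis(F\ltimes X)$ for a semi-saturated partial action, with clopen domains, of a free group $F$ on the Stone space $X$ of $E(S)$.
\end{enumerate}
\end{thrm}
\begin{proof}
Write $S=\Bis(\cG)$. Lemmas~\ref{lem-free} and~\ref{lem-section} give (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Assume (ii) and consider the set
\[
 \Sigma=\{(a,\gamma)\mid\gamma\in\cG,\ \ a\in P_{r(\gamma)},\ \ \partial a=\gamma-r(\gamma)\}
\]
with the product $(a,\gamma)(b,\eta)=(a+\gamma b,\gamma\eta)$. It is an open subset of the pullback of the sheaf $P$ along $r$. So it is an ample groupoid over $X$, and it maps onto $\cG$. By Lemma~\ref{lem-section} the induced map $\Bis(\Sigma)\to S$ is an idempotent-separating epimorphism. The preimage of $E(S)$ consists of the sections of $\ker\partial$ over clopen sets, and it is commutative. By (ii) there is a continuous homomorphic section $\gamma\mapsto(D(\gamma),\gamma)$. Now (iii) follows from Remark~\ref{rem-derivation} and Lemma~\ref{lem-free}.
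\end{proof}

Let now $\alpha$ be a partial action of an arbitrary group $G$ on $X$ with clopen domains $X_g$. Equivalently, it is a unital partial action on the Boolean algebra $E$ of clopen subsets of $X$. We write $1_g\in E$ for $X_g$. Let $A=\bigsqcup_{e\in E}A_e$ be a semilattice of groups which is a Boolean inverse monoid. We say that a twisted partial action $\Theta=(\theta,w)$ of $G$ on such an $A$ {\it lies over} $\alpha$, if it restricts to $\alpha$ on $E$.

We use the terminology of \cite[Section 5]{DK2}. The domains of $\Theta$ are the ideals $1_gA$, and $w_{g,h}\in A_{1_g1_{gh}}$. The crossed product $A*_\Theta G$ consists of the symbols $a\delta_g$, $a\in1_gA$, multiplied by the rule $a\delta_g\cdot b\delta_h=a\theta_g(1_{g\m}b)w_{g,h}\delta_{gh}$. The action $\Theta$ is equivalent to one with trivial twisting exactly when there are $\e_g\in A_{1_g}$ with
\begin{align}\label{eq-untwist}
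 \e_g\,\theta_g(1_{g\m}\e_h)\,w_{g,h}=1_g\e_{gh},\qquad g,h\in G.
\end{align}
The untwisted action is then $a\mapsto\e_g\theta_g(a)\e_g\m$. If $A$ is commutative, then $(A,\theta)$ is a partial $G$-module. In this case each class in the group $H^2(G,A)$ of \cite{DK1} is represented by a twisting $w$, and \eqref{eq-untwist} says that the class is trivial.

\begin{thrm}\label{thrm-twist}
For a partial action $\alpha$ as above the following conditions are equivalent:
\begin{enumerate}
 \item each twisted partial action lying over $\alpha$ is equivalent to an untwisted one;
 \item $H^2(G,A)$ is trivial for each partial $G$-module $A$ lying over $\alpha$;
 \item $G\ltimes X\cong F\ltimes X$ for a semi-saturated partial action, with clopen domains, of a free group $F$.
\end{enumerate}
\end{thrm}
\begin{proof}
Put $\cG=G\ltimes X$. It is the disjoint union of the bisections $B_g=\{g\}\times X_{g\m}$. We have already seen that (i) implies (ii).

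Assume (ii). Since the $B_g$ are compact and totally disconnected, there is a continuous $D:\cG\to P$ with $\partial D(\gamma)=\gamma-r(\gamma)$ and $D=0$ on $X$. Then
\[
 z(\gamma,\eta)=D(\gamma)+\gamma D(\eta)-D(\gamma\eta)
\]
is a continuous normalized $2$-cocycle with values in $\ker\partial$. Let $A$ consist of the sections of $\ker\partial$ over clopen sets, the operation being addition on the intersection of the domains. With $g$ acting through $B_g$, this is a partial $G$-module lying over $\alpha$. Define a twisting by $w_{g,h}(x)=z(\gamma,\eta)$, where $x\in X_g\cap X_{gh}$ and $(\gamma,\eta)\in B_g\times B_h$ is the composable pair with $r(\gamma)=x$. By (ii) there are $\e_g$ satisfying \eqref{eq-untwist}. Put $\e(\gamma)=\e_g(r(\gamma))$ for $\gamma\in B_g$. Then
\[
 \e(\gamma)+\gamma\e(\eta)+z(\gamma,\eta)=\e(\gamma\eta),
\]
so $D+\e$ satisfies the hypothesis of Remark~\ref{rem-derivation}. This proves (iii).

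Assume (iii), and let $\Theta$ lie over $\alpha$. Let $\Sigma$ be the groupoid of germs of the inverse monoid $A*_\Theta G$ acting on $X$. The epimorphism $a\delta_g\mapsto aa\m\delta_g$ onto $E*_\alpha G$ induces a continuous surjective homomorphism $\Sigma\to\cG$ fixing $X$. By Lemma~\ref{lem-section} it has a continuous homomorphic section. By compactness, the image of $B_g$ under this section is the set of germs of finitely many elements $a_i\delta_g$, where the idempotents $a_ia_i\m$ partition $1_g$. Let $\e_g\in A_{1_g}$ be the join of the $a_i$. Since the section is a homomorphism, $\e_g\delta_g\cdot\e_h\delta_h$ and $1_g\e_{gh}\delta_{gh}$ have the same germs. So the two sides of \eqref{eq-untwist} become equal after multiplication by each member of some finite partition of $1_g1_{gh}$. As $A$ is Boolean, they are equal, which proves (i).
\end{proof}

\end{document}
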